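\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\R{\mathbb{R}}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\T{\mathbb{T}}
\def\cL{\mathcal{L}}
\def\one{\mathbf{1}}
\def\eps{\varepsilon}
\def\Var{\mathrm{Var}}
\def\Corr{\mathrm{Corr}}

\begin{document}

\title{The onset of chaos in non-integrable last-passage percolation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider last-passage percolation on $[0,n]^d$ with passage time $T$, and resample each weight with probability $t$. Ahlberg, Deijfen and Sfragara conjectured that both the geodesic and the passage time lose their memory at $t\asymp\frac1n\Var(T)$. For a class of weights that includes the exponential, Gamma and lognormal laws, we prove in every dimension that the geodesic keeps all but $o(n)$ of its vertices when $t\le n^{-1-\delta}\Var(T)$, for any $\delta>0$. This locates the transition of the geodesic up to a factor $n^{o(1)}$, with no assumption on the limit shape or on the order of the fluctuations. Under one-point KPZ scaling assumptions we also prove both conjectures at their exact threshold: the geodesic is stable for $t\ll\frac1n\Var(T)$, and the passage time decorrelates for $t\gg\frac1n\Var(T)$.

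\vspace{0.3cm}
\noindent\emph{Keywords:} Last-passage percolation, chaos, noise sensitivity, Gaussian convexity.

\vspace{0.2cm}
\noindent AMS 2020 Subject Classification: 60K35.
\end{abstract}

\section{Introduction}

\subsection{Motivation and background}

The ground state of a disordered system is called chaotic if a slight change of the disorder replaces it by an almost unrelated state. For directed paths of length $n$, the scaling theory of Fisher-Huse~\cite{FH} predicts how slight the change can be. Resampling a fraction $t$ of the disorder moves the energy of a given path by about $\sqrt{tn}$. Competing paths should be separated in energy by the standard deviation of the ground state energy. Chaos should therefore begin when these two quantities meet.

Chatterjee~\cite{C14} made one half of this picture rigorous for Gaussian systems, by showing that small fluctuations force chaos. The other half is that nothing happens earlier, and this requires showing that near-ties between competing paths are rare. Ganguly-Hammond~\cite{GH1,GH2} achieved it for Brownian last-passage percolation, where they located the transition of the geodesic at $t=n^{-1/3+o(1)}$. Their estimates on near-ties come from the exact solvability of that planar model.

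For general weights on $\Z^d$, Ahlberg-Deijfen-Sfragara~\cite{ADS} proved that the passage time is stable below the predicted threshold and that the geodesic is chaotic above it. They conjectured the two complementary statements. Decorrelation of the passage time, which is noise sensitivity in the sense of Benjamini-Kalai-Schramm~\cite{BKS99}, was later obtained by Ahlberg-Hillairet-Toropova~\cite{AHT} for planar geometric weights, under a related noise of strength $t\gg1/\log n$. Himwich-Parekh~\cite{HP} proved a continuum counterpart, that the directed landscape is a black noise. These results also rely on exact solvability. The purpose of this paper is to address both conjectures without it.

\subsection{Model and results}

Let $d\ge2$, and let $\omega=(\omega_v)_{v\in\Z^d}$ be i.i.d.\ positive weights. A {\bf path} is a sequence of vertices whose steps are coordinate vectors. For $x\le y$, let $T(x,y)$ be the largest sum of weights along a path from $x$ to $y$. A maximizing path is a {\bf geodesic}. We write $\one=(1,\dots,1)$, and call $T=T(0,n\one)$ the {\bf passage time}. The configuration $\omega(t)$ is obtained from $\omega=\omega(0)$ by resampling each weight independently with probability $t$. Its passage time and geodesic are denoted by $T_t$ and $\pi_t$.

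We assume throughout that the weights have finite moments of all orders, and that
\begin{equation}\label{W}
\omega_v=\varphi(Z_v),\quad\text{with $Z_v$ standard Gaussian and $\varphi$ convex and strictly increasing.}
\end{equation}
Geodesics are then almost surely unique. Examples are the exponential, Gamma (see~\cite{vZ}) and lognormal laws, and the laws with tail $e^{-x^\beta}$ for $\beta\le1$. These examples also satisfy
\begin{equation}\label{V}
\inf_{k\ge0}\Var(\omega_v\mid\omega_v>k)>0.
\end{equation}

Put $t_*=\frac1n\Var(T)$. By~\cite[Theorem 1.1]{ADS}, we have $\Corr(T_0,T_t)\ge1-Ct/t_*$, and under~\eqref{V} also
\begin{equation}\label{ADS}
\E\big[|\pi_0\cap\pi_t|\big]\le C\,\Var(T)/t .
\end{equation}
Conjectures 1.2 and 1.3 of~\cite{ADS} state that $\E[|\pi_0\cap\pi_t|]=\Theta(n)$ for $t\ll t_*$, and that $\Corr(T_0,T_t)=o(1)$ for $t\gg t_*$. Our first result proves a strong form of the former, up to a subpolynomial factor in $t$.

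\begin{theorem}[Stability of the geodesic]\label{thm1}
Let $d\ge2$ and $\delta\in(0,1)$. For all large $n$ and all $t\le n^{-\delta}t_*$,
$$
\E\big[|\pi_0\setminus\pi_t|\big]\le n^{1-\delta/40}.
$$
\end{theorem}

Under~\eqref{V}, the fraction of the geodesic that survives thus tends to one for $t\le n^{-\delta}t_*$, and to zero for $t\gg t_*$. In particular, if $\Var(T)=n^{2\chi+o(1)}$, then chaos sets in at $t=n^{2\chi-1+o(1)}$, which is the Fisher-Huse relation. The theorem itself does not require that such an exponent exists.

Our second result is conditional. Let $\mathfrak f(z)=\lim_k\frac1k\E[T(0,\lfloor kz\rfloor)]$ be the shape function, and write $|z|=z_1+\dots+z_d$. We say that {\bf KPZ scaling} holds if there are $\chi\in(0,\frac12)$, with $\chi>\frac15$ in case $d=2$, and an open cone $\mathcal K\ni\one$, such that:
\begin{itemize}
\item[(K1)] $\mathfrak f$ is $C^2$ in $\mathcal K$, and its Hessian at $\one$ is negative definite on $\one^\perp$;
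\item[(K2)] $\P\big(|T(0,z)-\mathfrak f(z)|\ge u|z|^\chi\big)\le Ce^{-u^c}$ for all $z\in\mathcal K\cap\Z^d$ and $u>0$;
\item[(K3)] $\Var(T)\ge cn^{2\chi}$ for all $n$.
\end{itemize}
These are statements about a single passage time in the static model. Assumptions of this type are customary outside the solvable setting, see for instance~\cite{GHe}. They hold with $\chi=\frac13$ for exponential weights in the plane~\cite{J,LR}.

\begin{theorem}[The exact threshold]\label{thm2}
Let $d\ge2$. Suppose that the weights have an exponential moment and satisfy~\eqref{V}, and that KPZ scaling holds.
\begin{itemize}
\item[(i)] {\bf Stability:} If $t=o(t_*)$, then $\E[|\pi_0\setminus\pi_t|]=o(n)$.
\item[(ii)] {\bf Noise sensitivity:} There are $c,C>0$ such that for all $n$, all $\alpha\ge1$ and all $t\in[\alpha t_*,1]$,
$$
\Corr(T_0,T_t)\le Ce^{-c\sqrt{\log\alpha}}.
$$
\end{itemize}
\end{theorem}

\subsection{Discussion}

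Two limitations should be stated. The exact form of the two conjectures is obtained only under KPZ scaling, which we do not verify for any non-solvable model. Moreover, our standing assumption excludes bounded, discrete and power law weights.

The plan of the stability proof is that of Ganguly-Hammond~\cite{GH1}. An excursion of $\pi_t$ away from $\pi_0$ cannot be slender, and a wide excursion has a proxy that was already a near-tie at time zero. What is new is the way in which near-ties are excluded. Given the geodesic and its weights, the remaining Gaussian variables are conditioned on a set that is both decreasing and convex. The first property has been used before, for example in~\cite{BSS}. The two together bound the probability of a near-tie in terms of a lower tail probability in an unconditioned environment.

To estimate that probability without knowing any exponent, we define a fluctuation scale through exponential moments. We control it by a convexity theorem of Chen~\cite{Chen}, which is related to the Paouris-Valettas inequality~\cite{PV}. Curvature of the limit shape is replaced by a pigeonhole choice of scale, together with the covering argument of Ruzsa. This is combined with a skeleton argument in the manner of Alexander~\cite{A}, and with a comparison of random and non-random fluctuations in the spirit of~\cite{ADH}.

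The idea that stability below a threshold can imply sensitivity above it is due to Tassion-Vanneuville~\cite{TV}, in the setting of Bernoulli percolation. In our case, stability shows that the part of the spectrum of $T$ that survives the noise is carried by sets with few clusters. Such sets contain an isolated cluster, a line of reasoning that goes back to Garban-Pete-Schramm~\cite{GPS}. We rule out isolated clusters by a version of the averaging trick of~\cite{BKS03}.

\medskip\noindent
{\bf Outline of the paper.} Section~\ref{s:tools} collects consequences of convexity. Section~\ref{s:scale} studies the fluctuation scale, and Theorem~\ref{thm1} is proved in Section~\ref{s:stab}. The two parts of Theorem~\ref{thm2} are proved in Sections~\ref{s:kpz} and~\ref{s:ns}.

\section{Convexity and conditioning}\label{s:tools}

We call $|x|=x_1+\dots+x_d$ the {\bf level} of $x$, and put $N=dn$. A {\bf slab} of length $h$ consists of the vertices with level in an interval $(i,i+h]$. A {\bf crossing} of it is a path from level $i$ to level $i+h$.

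It is convenient to center the weights. Let $\mu$ be the supremum of $\E[T(0,z)-\omega_0]/|z|$ over non-zero $z\ge0$. From now on, the {\bf weight} of a path is the sum of $\omega_v-\mu$ over its vertices other than the first. Let $L(x,y)$ be the largest weight of a path from $x$ to $y$, and put
$$
\rho(z)=-\E[L(0,z)],\qquad \cL=L(0,n\one)=T-\omega_0-\mu N .
$$
The function $\rho$ is non-negative, subadditive and invariant under permutations of the coordinates. The $d$ cyclic shifts of $z$ add up to $|z|\one$, so that
\begin{equation}\label{cyc}
\rho(|z|\one)\le d\rho(z).
\end{equation}

We write $\pi=\pi_0$, and $\pi(i)$ for its vertex on level $i$. An {\bf excursion} is a path of length at least two that has exactly its endpoints in common with $\pi$. Its {\bf gap} is the weight of $\pi$ between these endpoints minus its own weight. Gaps are non-negative. Hence, if a path between two vertices of $\pi$ is within $y$ of being optimal, then each of its excursions has gap at most $y$.

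Let $f$ be a convex function of a standard Gaussian vector $Z$, and let $\Phi$ be the standard Gaussian distribution function. We use three known facts.
\begin{itemize}
\item[(G1)] If $f$ is Lipschitz, then $\lambda\mapsto\lambda^{-1}\log\E[e^{\lambda f}]$ is convex on $\R$~\cite[Theorem 1]{Chen}. At zero it has value $\E[f]$ and derivative $\frac12\Var(f)$.
\item[(G2)] The function $x\mapsto\Phi^{-1}(\P(f\le x))$ is concave~\cite{E}.
\item[(G3)] For a convex set $\mathcal C$, the function $x\mapsto\P(Z\in\mathcal C,\,f\le x)$ is log-concave~\cite{P}.
\end{itemize}
By~\eqref{W}, a maximum of path weights plus constants is a convex increasing function of $(Z_v)$.

\begin{lemma}[Near-ties]\label{l:tie}
Let $\mathcal C$ be a convex decreasing event of positive probability, and let $f$ be convex and increasing with $f\le x$ on $\mathcal C$. Then, for $0<y\le u$,
$$
\P(f>x-y\mid\mathcal C)\le\frac yu\,\log\frac1{\P(f\le x-u)}.
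$$
\end{lemma}

\begin{proof}
By (G3), the function $H(y)=-\log\P(f\le x-y\mid\mathcal C)$ is convex, and $H(0)=0$. The left-hand side is at most $H(y)\le\frac yuH(u)$. Harris' inequality gives $H(u)\le-\log\P(f\le x-u)$.
\end{proof}

Given $\pi$ and the weights on it, the other variables $Z_v$ are conditioned on the event that no path beats $\pi$. This event is convex and decreasing, and remains so if further weights are fixed. Thus Lemma~\ref{l:tie} applies. Harris' inequality also shows that, given $\pi$ and its weights,
\begin{equation}\label{dom}
(\omega_v(t))_{v\notin\pi}\ \text{ is stochastically dominated by i.i.d.\ weights.}
\end{equation}

\begin{lemma}[Near-misses]\label{l:miss}
There is $c_0>0$ with the following property. If $f$ is convex, $Q\ge1$ and $\P(f\le x-u)\ge e^{-Q}$, then for $0\le y\le c_0u/Q$,
$$
\P(f>x-y)\le2\,\P(f>x)+e^{-Q}.
$$
\end{lemma}

\begin{proof}
We may assume that $\P(f>x-y)>e^{-Q}$. The concave function $q$ in (G2) then satisfies $-\sqrt{2Q}\le q(x-u)\le q(x-y)\le\sqrt{2Q}$. Hence $q(x)-q(x-y)\le C\sqrt Q\,y/u$. On the interval between these two values the derivative of $-\log(1-\Phi)$ is at most $C\sqrt Q$. The two tail probabilities therefore differ by a factor of at most $e^{CQy/u}\le2$.
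\end{proof}

\begin{lemma}[Effect of resampling]\label{l:res}
Suppose that $\varphi'(x)\le K(1+|x|)$. For $p\ge2$ and $|z|\le\ell$,
$$
\|L_t(0,z)-L_0(0,z)\|_p\le CKp^2\big(\sqrt{t\ell}+\log2\ell\big).
$$
\end{lemma}

\begin{proof}
Given the resampled set $S$ and the weights outside it, the two variables are the same function $F$ of two independent Gaussian vectors. The Maurey-Pisier inequality~\cite{Pi} bounds the norm of their difference by $C\sqrt p\,\|\nabla F\|_p$. Here $|\nabla F|^2=\sum_{v\in\gamma\cap S}a_v$, where $a_v=\varphi'(Z_v)^2$ and $\gamma$ is the geodesic at time zero. Since $S$ is independent of $Z$, the conditional $L^p$-norm of this sum given $Z$ is at most $C(t\sum_\gamma a_v+p\max_\gamma a_v)$. Union bounds over paths and over vertices give $\|\sum_\gamma a_v\|_p\le CK^2(\ell+p)$ and $\|\max_\gamma a_v\|_p\le CK^2(p+\log2\ell)$.
\end{proof}

For finite sets $X$ and $Y$, each within one level, let $L(X,Y)$ be the largest weight of a path from $X$ to $Y$, or $-\infty$ if there is none. Suppose that $x\le x'$ and $y'\le y$, with $\rho(x'-x)\le u$ and $\rho(y-y')\le u$, for all $x'\in X$ and $y'\in Y$. We can extend the best path from $X$ to $Y$ at both ends, using weights that are independent of it. Jensen's inequality then gives
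\begin{equation}\label{ext}
\E\big[\psi(L(X,Y)-2u)\big]\le\E\big[\psi(L(x,y))\big]\quad\text{for convex increasing $\psi$.}
\end{equation}
Finally, for centered i.i.d.\ variables the Marcinkiewicz-Zygmund inequality yields
\begin{equation}\label{MZ}
\E|\xi_1+\dots+\xi_J|\ge c\sqrt J\,\E|\xi_1|.
\end{equation}

\section{The scale of fluctuations}\label{s:scale}

In this section and the next, we fix $\delta$ and put
$$
\eps=\delta/30,\qquad a=\eps/(d+2),\qquad\Lambda=(\log n)^2 .
$$
Constants and $o(1)$-terms depend only on $d$, $\varphi$ and $\delta$. An event holds {\bf with overwhelming probability} if it fails with probability $O(n^{-A})$ for every $A$.

We first replace $\varphi$ by its tangent line beyond the point $\sqrt{C\log n}$. For large $C$, this changes a weight in $[0,n]^d$ with probability at most $n^{-10}$, and changes $T$ by $o(1)$ in $L^2$. Since all moments are finite, the new function has Lipschitz constant $K=n^{o(1)}$. We work with the new weights until the end of Section~\ref{s:stab}, and $\mu$, $L$ and $\rho$ refer to them.

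For $\lambda\ge0$ and real $m\ge1$, define
$$
\Psi(\lambda)=\sup_{z}\frac1{|z|}\log\E\big[e^{\lambda L(0,z)}\big],\qquad s(m)=\min\{s\ge1:m\Psi(1/s)\le1\}.
$$
The function $\Psi$ is convex, and $0\le\Psi(\lambda)\le K^2\lambda^2/2$ by Jensen's inequality and Gaussian concentration. Since $\rho\ge0$, (G1) gives $\Psi(\theta\lambda)\le\theta^2\Psi(\lambda)$ for $\theta\in[0,1]$. Consequently
\begin{equation}\label{sqrt}
s(1)\le n^{o(1)}\quad\text{and}\quad s(m)\le s(Jm)\le\sqrt J\,s(m)\quad\text{for }J\ge1 .
\end{equation}

Let $|z|\le m$, and abbreviate $s=s(m)$, $L=L(0,z)$ and $\rho=\rho(z)$. The convex function in (G1) equals $-\rho$ at $0$ and is at most $s$ at $1/s$. Evaluating it at $1/(2s)$ and $-1/s$, and its derivative at $0$, we find
\begin{equation}\label{mgf}
\E\big[e^{L/2s}\big]\le e^{(s-\rho)/4s},\qquad\E\big[e^{-L/s}\big]\le e^{1+2\rho/s},\qquad\Var(L)\le2s(s+\rho).
\end{equation}
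So with overwhelming probability, for all $x\le y$ within distance $n^2$ of the origin,
\begin{equation}\label{typ}
-2\rho(y-x)-\Lambda s(|y-x|)\le L(x,y)\le-\tfrac12\rho(y-x)+\Lambda s(|y-x|).
\end{equation}

For every $z$, superadditivity gives $\E[e^{\lambda L(0,z)}]^m\le\E[e^{\lambda L(0,mz)}]$. Cutting paths at every $m$th level, we deduce that
\begin{equation}\label{skel}
e^{m\Psi(\lambda)}\le\sum_{|z|=m}\E\big[e^{\lambda L(0,z)}\big].
\end{equation}
The left-hand side is at least one. By~\eqref{mgf}, some $z$ on level $m$ thus has $\rho(z)\le Cs(m)\log2m$. With~\eqref{cyc} and~\eqref{mgf} this gives
\begin{equation}\label{diag}
\rho(m\one)\le Cs(m)\log2m\qquad\text{and}\qquad\Var(T)\le n^{o(1)}s(N)^2 .
\end{equation}
Our aim in the rest of the section is a matching lower bound on $\rho$ at well chosen scales.

\subsection{Good scales and cells}

In place of a transversal exponent we use the set of cheap displacements
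$$
B_m=\big\{z-z':\ z,z'\ge0,\ |z|=|z'|\le m,\ \rho(z),\rho(z')\le\Lambda^3s(m)\big\}.
$$
It is symmetric, contains $0$ and increases with $m$. We write $jB_m$ for its $j$-fold sumset, and put $V(m)=|10B_m|\le(21m)^d$. By subadditivity, $jB_k\subseteq B_m$ whenever $jk\le m$ and $js(k)\le s(m)$. If $y=z-z'\in B_k$, then $k\one+y$ is the sum of $z$, the $d-1$ other cyclic shifts of $z'$, and $(k-|z|)\one$. Hence, for $k\le n^2$,
\begin{equation}\label{conn}
k\one+y\ge0\quad\text{and}\quad\rho(k\one+y)\le(d+1)\Lambda^3s(k)\qquad\text{for }y\in B_k .
\end{equation}

An integer $m\le N$ is {\bf good} if $s(m)\ge n^a$ and $m$ maximizes $s(k)(kV(k))^{-a}$ among the integers $1\le k\le m$. By~\eqref{sqrt}, a good $m$ satisfies $m\ge n^a$ and
\begin{equation}\label{good}
\Big(\frac km\Big)^{1/2}\le\frac{s(k)}{s(m)}\le\Big(\frac km\Big)^a,\qquad\frac{V(m)}{V(k)}\le\Big(\frac mk\Big)^{1/2a}\qquad\text{for }k\le m .
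\end{equation}
By maximizing over $k\le\ell$, we see that for $1\le\ell\le N$,
\begin{equation}\label{exist}
\text{if $s(\ell)\ge n^{2\eps}$, then there is a good $m\le\ell$ with $s(m)\ge n^{-\eps}s(\ell)$.}
\end{equation}

Given $k$, choose on each level a maximal set of centers $x$ for which the sets $x+10B_k$ are disjoint. The sets $x+20B_k$ then cover the level. We may therefore partition it into {\bf $k$-cells}, one for each center $x$, each containing $x$ and contained in $x+20B_k$. If $40B_k\subseteq B_m$, then a comparison of volumes shows that
\begin{equation}\label{cover}
\text{a translate of $2B_m$ meets at most $V(m)/V(k)$ cells.}
\end{equation}
Moreover, let $X\subseteq x+20B_k$ and $Y\subseteq y+20B_k$ be joined by some path. By~\eqref{ext} and~\eqref{conn},
\begin{equation}\label{ext2}
\E\big[\psi(L(X,Y)-\Lambda^4s(k))\big]\le\E\big[\psi(L(0,z))\big],\qquad\text{where }z=y-x+40k\one .
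\end{equation}

\subsection{The cost of confinement}

We first show that fluctuations of size about $s(m)$ do occur at a good scale.

\begin{lemma}\label{l:up}
There is $\eta_1=n^{-o(1)}$ such that, for every good $m$ and every integer $\ell\in[m/2,m]$, some $z$ with $|z|=\ell$ satisfies $\P\big(L(0,z)\ge\eta_1s(m)\big)\ge\eta_1$.
\end{lemma}

\begin{proof}
Put $J=(\log\log n)^2$ and $\lambda=1/s(m/J)$. Then $m\Psi(\lambda)=J$ and $1\le\lambda s(m)\le\sqrt J$. By~\eqref{good} there is $k'\ge mJ^{-C}$ with $s(k')\le1/(2\lambda)$, and so $m\Psi(2\lambda)\le J^C$.

Let $k=\lfloor m\Lambda^{-5/a}\rfloor$ and $h=\ell-40dk\ge m/3$. By~\eqref{good}, we have $\Lambda^4s(k)\le s(m)/\Lambda$ and $V(m)/V(k)\le\Lambda^C$. Repeat the proof of~\eqref{skel}, recording only the $k$-cell visited at every $h$th level. Together with~\eqref{ext2}, this gives
$$
e^{J/3}\le e^{h\Psi(\lambda)}\le\sup_X\sum_Y\E\big[e^{\lambda L(X,Y)}\big]\le2\sup_X\sum_Y\E\big[e^{\lambda L(0,z)}\big].
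$$
Here $Y$ ranges over the cells reachable from the cell $X$ in $h$ steps, and $z=z(X,Y)$ is as in~\eqref{ext2}, so that $|z|=\ell$.

By (G1), each term on the right is at most $\exp(\frac14m\Psi(2\lambda)-\frac12\lambda\rho(z))$. Hence the terms with $\rho(z)>\Lambda^2s(m)$ contribute $o(1)$. The centers of the other cells $Y$ lie in a translate of $B_m$, so there are at most $\Lambda^C$ of them. Since $e^{J/3}$ is much larger than $\Lambda^C$, some $z$ satisfies $\E[e^{\lambda L(0,z)}]\ge2e$. The Paley-Zygmund inequality now gives $\P(\lambda L(0,z)\ge1)\ge e^{-m\Psi(2\lambda)}\ge e^{-J^C}=n^{-o(1)}$.
\end{proof}

\begin{lemma}\label{l:rho}
There is $\eta=n^{-o(1)}$, with $\eta\le1$, such that $\rho(z)\ge6\eta s(m)$ whenever $m$ is good and $|z|\in[m/2,m]$.
\end{lemma}

\begin{proof}
Write $\ell=|z|$ and $s=s(m)$. By~\eqref{cyc}, it suffices to bound $\rho(\ell\one)$ from below. Let $\xi=L(0,\ell\one)$. Concatenating the cyclic shifts of the vector in Lemma~\ref{l:up} shows that $\P(\xi\ge\eta_1s)\ge\eta_1^d$. As $\E[\xi]\le0$, we obtain $\E|\xi-\E\xi|\ge\eta_1^{d+1}s$.

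By~\eqref{typ} and~\eqref{diag}, the geodesic for $\xi$ lies with overwhelming probability in the set $A=\{v\ge0:|v|\le dm,\ \rho(v)\le\Lambda^2s\}$. Let $y$ be twice a longest vector of $B_{dm}$. It is non-zero, because coordinate vectors have $\rho\le CK$. Thus $y\notin B_{dm}$, and $A$ and $A+y$ are disjoint. It follows that $\xi$ and $\xi'=L(y,y+\ell\one)$ agree with overwhelming probability with two i.i.d.\ variables. Hence $\E|\xi-\xi'|\ge\eta_1^{d+1}s-o(1)$.

Let $S$ and $S'$ be the sums of $J$ consecutive translates of $\xi$ and $\xi'$ along the diagonal. By~\eqref{MZ},
$$
\E[S\vee S']\ge-J\rho(\ell\one)+c\sqrt J\,\eta_1^{d+1}s .
$$
On the other hand, \eqref{ext} and~\eqref{conn} let us extend the better of the two paths to fixed endpoints at an expected cost of at most $C\Lambda^3s$. Since $\rho\ge0$, this gives $\E[S\vee S']\le C\Lambda^3s$. Taking $J=\lceil\Lambda^8\eta_1^{-2d-2}\rceil$, we conclude that $\rho(\ell\one)\ge s/J$.
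\end{proof}

To each good $m$ we now attach the lengths
\begin{equation}\label{hk}
h=\lceil m/2\rceil\qquad\text{and}\qquad k=\big\lfloor m(\eta/\Lambda^4)^{1/a}\big\rfloor .
\end{equation}
By~\eqref{good} we have $40B_k\subseteq B_m$, and both $s(m)/s(k)$ and $V(m)/V(k)$ are at most $n^{o(1)}$.

\begin{proposition}[Cost of confinement]\label{p:cell}
Let $m$ be good and $s=s(m)$. Let $X$ and $Y$ lie $h$ levels apart, each within a translate of $20B_k$. Then
$$
\E\big[L(X,Y)\vee(-\Lambda^2s)\big]\le-4\eta s\qquad\text{and}\qquad\P\big(L(X,Y)\le-3\eta s\big)\ge\eta/\Lambda^2 .
$$
\end{proposition}

\begin{proof}
We may assume that some path joins $X$ to $Y$. Since $\Lambda^4s(k)\le\eta s$, \eqref{ext2} bounds the expectation by $\eta s+\E[L(0,z)\vee(-\Lambda^2s)]$, where $|z|\in[m/2,m]$. If $\rho(z)\le\Lambda^2s/4$, then the lower tail in~\eqref{mgf} shows that the last term is at most $-\rho(z)+\eta s\le-5\eta s$. Otherwise the upper tail shows that it is at most $-\Lambda^2s/8+3s$. This proves the first inequality, and the second follows from it.
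\end{proof}

\section{Stability of the geodesic}\label{s:stab}

\subsection{Near-ties are rare}

Let $m$ be good. A slab of length $h$ is {\bf contested} if some path from $0$ to $n\one$ avoids $\pi$ in the slab, has weight at least $-\eta s(m)$ in the slab, and has total weight greater than $\cL-n^{-\eps}s(m)$.

\begin{lemma}\label{l:cont}
Each slab of length $h$ is contested with probability at most $n^{-\eps+o(1)}$.
\end{lemma}

\begin{proof}
Write $s=s(m)$. Call a crossing from $x$ to $x'$ \emph{tame} if $\rho(v-x)\le\Lambda^2s$ for all its vertices $v$. On the event~\eqref{typ}, every crossing of weight at least $-s$ is tame. So we need only consider tame crossings.

Condition on the weights outside the slab. The \emph{bonus} of a crossing within $[0,n]^d$ is $L(0,x)+L(x',n\one)$, and its \emph{value} is its bonus plus its weight. The largest value is $\cL$, and we let $F$ be its conditional distribution function. For $u\in\R$ and a pair $\mathsf c$ of $k$-cells, let $f^u_{\mathsf c}$ be the largest value of a tame crossing between these cells with bonus at most $u+\eta s$. Pairs without such crossings are discarded.

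By Proposition~\ref{p:cell}, $\P(f^u_{\mathsf c}\le u-2\eta s)\ge\eta/\Lambda^2$. Put $y=c_0\eta s/\Lambda$. Harris' inequality, the bound $-\log p\le(1-p)/p$, and Lemma~\ref{l:miss} with $Q=\Lambda$ give
$$
-\log\P\Big(\max_{\mathsf c}f^u_{\mathsf c}\le u-y\Big)\le\frac{\Lambda^2}\eta\sum_{\mathsf c}\P(f^u_{\mathsf c}>u-y)\le\frac{\Lambda^2}\eta\Big(1+2\sum_{\mathsf c}\P(f^u_{\mathsf c}>u)\Big).
$$
If two tame crossings meet, then their starting points differ by an element of $B_m$. Also, the tame crossings from a given cell end in a translate of $2B_m$. By~\eqref{cover}, we can thus colour the pairs $\mathsf c$ with $(V(m)/V(k))^2=n^{o(1)}$ colours so that variables of the same colour depend on disjoint sets of weights. Since $f^u_{\mathsf c}\le\cL$, each colour contributes at most $-\log F(u)$ to the last sum. Therefore
\begin{equation}\label{wall}
-\log\P\Big(\max_{\mathsf c}f^u_{\mathsf c}\le u-y\Big)\le n^{o(1)}\big(1-\log F(u)\big).
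\end{equation}

Now condition also on $\pi$ and its weights, which determines $\cL$. Let $f$ be the largest value of a tame crossing that avoids $\pi$ in the slab and has bonus at most $\cL+\eta s$. A crossing of weight at least $-\eta s$ satisfies the last condition automatically. So a tame crossing can contest the slab only if $f>\cL-n^{-\eps}s$. By Lemma~\ref{l:tie}, and~\eqref{wall} with $u=\cL$, this has conditional probability at most $n^{-\eps+o(1)}(1-\log F(\cL))$. The lemma follows, since $\E[-\log F(\cL)]\le1$.
\end{proof}

Call a level $i$ {\bf poor} if, for some dyadic $q\le2N$, the geodesic $\pi$ has a segment within the levels $[i-q,i+q]$ of weight less than $-n^\eps s(q)$.

\begin{lemma}\label{l:poor}
On the event~\eqref{typ}, at most $n^{1-\eps+o(1)}$ levels are poor.
\end{lemma}

\begin{proof}
Fix $q$. Take a maximal family of disjoint segments of $\pi$ of length at most $2q$ and weight less than $-n^\eps s(q)$, and let $J$ be its size. At most $5Jq$ levels are poor on account of $q$. The rest of $\pi$ can be cut into at most $J+1+N/q$ pieces of length at most $q$. By~\eqref{typ} and~\eqref{diag},
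$$
-C\Lambda s(N)\le\cL\le-Jn^\eps s(q)+(J+1+N/q)\Lambda s(q).
$$
Since $s(N)\le2(N/q)s(q)$, we get $Jq\le C\Lambda n^{1-\eps}$. It remains to sum over $q$.
\end{proof}

For an arbitrary integer $k\le N$, call a level $i$ {\bf $k$-loose} if it contains a vertex $z\notin\pi(i)+B_k$ with $L(0,z)+L(z,n\one)>\cL-n^{-6\eps}s(k)$.

\begin{proposition}[Distant competitors]\label{p:loose}
If $s(k)\ge n^{6\eps}$, then the expected number of $k$-loose levels is at most $n^{1-\eps+o(1)}$.
\end{proposition}

\begin{proof}
Let $p$ be the largest dyadic integer with $s(p)\le n^{-\eps}s(k)$, so that $p\le k$. By~\eqref{sqrt} and~\eqref{exist}, there is a good $m\le pn^{-4\eps}$ with $s(m)\ge n^{-5\eps}s(k)$. Divide the levels into slabs of length $h=\lceil m/2\rceil$.

Work on the event~\eqref{typ}, and let $i$ be loose but not poor. Then there is an excursion through $z$ with gap less than $n^{-6\eps}s(k)\le n^{-\eps}s(m)$. Let $x$ be its starting point and $q$ its length. Suppose that $q\le p$. Then both the excursion and the corresponding segment of $\pi$ have weight at least $-2s(k)$. By~\eqref{typ}, both $\rho(z-x)$ and $\rho(\pi(i)-x)$ are at most $C\Lambda s(k)$. This gives $z\in\pi(i)+B_k$, a contradiction.

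Hence $q>p$. Since $i$ is not poor, \eqref{sqrt} shows that the excursion has weight at least
$$
-Cn^\eps s(q)\ge-Cn^\eps\sqrt{q/m}\,s(m)\ge-Cn^{-\eps}(q/m)s(m).
$$
Its weight within any one slab is at most $\Lambda s(m)$. It must therefore have weight at least $-\eta s(m)$ in a fraction at least $\eta/(4\Lambda)$ of the slabs that it crosses, and these slabs are contested. So $i$ lies in an interval in which contested slabs have density at least $n^{-o(1)}$. By the Vitali covering lemma, the number of such $i$ is at most $n^{o(1)}$ times the total length of the contested slabs. Lemmas~\ref{l:cont} and~\ref{l:poor} complete the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{thm1}}

Let $t\le n^{-\delta}t_*$. By~\eqref{diag} and~\eqref{sqrt},
\begin{equation}\label{tl}
t\ell\le n^{-\delta+o(1)}s(\ell)^2\qquad\text{for }1\le\ell\le2N .
\end{equation}
The levels at which $\pi_t$ differs from $\pi$ are covered by the excursions of $\pi_t$. Fix a dyadic $\ell\le2N$. It suffices to show that the excursions with length in $(\ell/2,\ell]$ have expected total length at most $n^{1-\eps+o(1)}$.

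Suppose first that $t\ell\le n^{-\eps}$. For each excursion, either it or the segment of $\pi$ that it replaces contains a resampled vertex. The resampled set is independent of $\omega(0)$, and also of $\omega(t)$. The expected total length is therefore at most $2t(N+1)\ell\le Cn^{1-\eps}$.

Suppose next that $t\ell>n^{-\eps}$, so that $s(\ell)\ge n^{14\eps}$ by~\eqref{tl}. By~\eqref{exist} there is a good $m\le\ell n^{-4\eps}$ with $s:=s(m)\ge n^{-3\eps}s(\ell)$. Take $h$ and $k$ as in~\eqref{hk}. Then $s(k)\ge n^{-4\eps}s(\ell)\ge n^{6\eps}$. Lemma~\ref{l:res} with $p=\Lambda$, together with~\eqref{tl}, shows that with overwhelming probability
\begin{equation}\label{close}
|L_t(x,y)-L_0(x,y)|\le n^{-13\eps}s(\ell)\quad\text{for all $x\le y$ in $[0,n]^d$ with }|y-x|\le\ell .
\end{equation}

Let $\xi_i$ be the largest weight at time $t$ of a path from $\pi(i)+B_k$ to $\pi(i+h)+B_k$ that avoids $\pi$, truncated to $[-\Lambda^2s,\Lambda^2s]$. By~\eqref{dom}, Proposition~\ref{p:cell} and Hoeffding's inequality, with overwhelming probability
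\begin{equation}\label{tube}
\xi_i+\xi_{i+h}+\dots+\xi_{i+(J-1)h}\le-2\eta sJ\qquad\text{for all $i$ and all }J\ge n^\eps .
\end{equation}
Assume~\eqref{close} and~\eqref{tube}, and that~\eqref{typ} holds at both times. By Lemma~\ref{l:poor}, we may ignore excursions all of whose levels are poor. Consider one of the others, running from $x$ to $x'$. Its weight at time $t$ is
\begin{equation}\label{exw}
L_t(x,x')\ge-2n^\eps s(\ell)\ge-2n^{-\eps}(\ell/m)s .
\end{equation}
For each of its vertices $z$, three applications of~\eqref{close} give
$$
L_0(x,z)+L_0(z,x')\ge L_0(x,x')-3n^{-13\eps}s(\ell)>L_0(x,x')-n^{-6\eps}s(k).
$$
Thus every level $i$ at which the excursion lies outside $\pi(i)+B_k$ is $k$-loose.

Cut the excursion at its interior levels in a given residue class modulo $h$. This produces $J\asymp\ell/m$ pieces of length $h$ and two end pieces, each of weight at most $\Lambda s$. A piece between two levels that are not loose has weight at most the corresponding $\xi_i$. If $J'$ of the cutting levels are loose, then~\eqref{tube} gives
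$$
L_t(x,x')\le-2\eta sJ+4\Lambda^2sJ'+2\Lambda s .
$$
Comparison with~\eqref{exw} shows that $J'\ge n^{-o(1)}J$. This holds for every residue class, so a fraction $n^{-o(1)}$ of the levels of the excursion are loose. By Proposition~\ref{p:loose}, the expected total length of these excursions is at most $n^{1-\eps+o(1)}$. Summing over $\ell$ proves the theorem. \qed

\section{Stability under KPZ scaling}\label{s:kpz}

From now on we use the original weights and assume the hypotheses of Theorem~\ref{thm2}. The exponential moment gives $\varphi(x)\le C(1+x^2)$, so by convexity Lemma~\ref{l:res} applies with a constant $K$. We discard the notation of Section~\ref{s:scale}, and put
$$
s(m)=m^\chi,\qquad r(m)=m^{(1+\chi)/2},\qquad\tau(m)=m^{2\chi-1}.
$$
Then $\Var(T)\asymp s(N)^2$ and $t_*\asymp\tau(N)$. Let $z^\perp$ be the projection of $z$ onto $\one^\perp$, and call $\theta(z)=z^\perp/|z|$ the {\bf slope} of $z$. The function $g(z)=\mu|z|-\mathfrak f(z)$ is non-negative and vanishes at $\one$. By (K1), there is $\theta_0>0$ such that vectors $z,w$ with slopes of norm at most $2\theta_0$ lie in $\mathcal K$ and satisfy
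\begin{equation}\label{curv}
g(w)-\nabla g(z)\cdot w\asymp|w|\,\|\theta(w)-\theta(z)\|^2,\qquad g(w)\asymp\|w^\perp\|^2/|w| .
\end{equation}

To reach the exact threshold we cannot afford to lose powers of $\log n$. We instead take a parameter $U$ with $U_0\le U\le\frac14\log n$, where $U_0$ is a large constant, and put
$$
\Lambda_m=U+\log^+(N/m).
$$
We write $X\lesssim_mY$ for $X\le\Lambda_m^CY$. Exponents such as $C$ may depend on exponents fixed earlier, but not on $U$ or $n$. Replacing $m$ by $m\Lambda_m^{-A}$ at most doubles $\Lambda_m$ when $U_0$ is large, so the exponents in estimates at the smaller scale do not depend on $A$. Also, for $\beta>0$ the sum of $\Lambda_k^Ck^\beta$ over dyadic $k\le m$ is $\lesssim_mm^\beta$.

A quantity is {\bf negligible} if it is $O(e^{-AU})$ for every $A$. An event is {\bf very likely} if its complement has negligible probability. In particular, we may take a union bound over $e^{C\Lambda_m}$ events of probability $e^{-c\Lambda_m^2}$ for each dyadic $m$. The {\bf scales} are the numbers $N2^{-j}$, and the {\bf $m$-slabs} are obtained by repeatedly halving $(0,N]$. We ignore the rounding of lengths to scales and to integers.

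\subsection{Regular paths}

Let $\T=\{x:0\le|x|\le N,\ \|x^\perp\|\le e^Ur(N)\}$. A pair $x\le y$ in $\T$ with $|y-x|=m$ is {\bf admissible} if $\|(y-x)^\perp\|\lesssim_mr(m)$. A path is {\bf straight} if all pairs of its vertices are admissible. It is {\bf regular} if, in addition, each segment of length $k$ has weight of absolute value $\lesssim_ks(k)$. Each use of these words carries its own fixed exponent.

\begin{lemma}\label{l:reg}
It is very likely that the following holds for all $x\le y$ in $\T$, with $z=y-x$ and $m=|z|$.
\begin{itemize}
\item[(a)] $L(x,y)\le-c\|z^\perp\|^2/m+\Lambda_m^Cs(m)$.
\item[(b)] If $\|\theta(z)\|\le\theta_0$, then $|L(x,y)+g(z)|\lesssim_ms(m)$.
\item[(c)] If the pair is admissible, then its geodesic is regular.
\end{itemize}
We call such configurations {\bf typical}.
\end{lemma}

\begin{proof}
We prove (a) and (b) in an enlargement of $\T$ by a constant factor. Very likely all weights there are at most $(\log n)^2$. This settles all claims for lengths up to any fixed power of $\log n$.

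For each scale $k$, take a grid $G_k$ with spacing $k$ between levels and spacing $r(k)$ within levels. By (K2) and a union bound, we may assume that $|L(u,v)+g(v-u)|\lesssim_ks(k)$ for all $k$ and all $u,v\in G_k\cup G_{2k}$ with $v-u\in\mathcal K$ and $|v-u|\le Ck$.

Suppose that $\|\theta(z)\|\le\frac32\theta_0$. For the scales $k$ between a large constant and $m/10$, choose $x_k,y_k\in G_k$ within distance $Cr(k)$ of the chord from $x$ to $y$. We take them between $2k$ and $3k$ levels above $x$ and below $y$, respectively. Join $x$ to $y$ through these points. By~\eqref{curv}, the values of $g$ on the increments add up to at most $g(z)+C\sum_kr(k)^2/k\le g(z)+Cs(m)$. This gives the lower bound in (b).

For the upper bound, prolong the chord by about $m$ levels at each end, and take nearby grid points $x^*,y^*$ of scale about $m$. Then use $L(x,y)\le L(x^*,y^*)-L(x^*,x)-L(y,y^*)$, the lower bound and~\eqref{curv}. Part (a) follows from (b) and the inequality $L(x,y)\le L(x,y')-L(y,y')$, where $y'=y+Cm\one$.

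For (c), part (a) shows that the geodesic stays in the enlarged region. Split it at its middle level. By (a) and (b), both halves have slope at most $\theta_0$. By (b) and~\eqref{curv}, their slopes then differ from $\theta(z)$ by $\lesssim_mr(m)/m$. On iterating, we find that the pieces of length $k$ have slope $\lesssim_kr(k)/k$. This stays small until $k$ reaches a power of $\log n$. An arbitrary segment is a concatenation of at most two pieces from each generation, so the geodesic is straight. It is regular by (b).
\end{proof}

\begin{lemma}[Cost of confinement]\label{l:cell}
There are constants $\eta,A>0$ such that, for all large $h$ and all sets $X,Y$ of diameter at most $\eta r(h)$ lying $h$ levels apart,
$$
\E\big[L(X,Y)\vee(-As(h))\big]\le-4\eta s(h)\qquad\text{and}\qquad\P\big(L(X,Y)\le-3\eta s(h)\big)\ge\eta/A .
$$
\end{lemma}

\begin{proof}
Let $S$ be a sum of $J$ independent copies of $L(0,\ell\one)$. By (K2), (K3) and~\eqref{MZ}, we have $\E[S_+]\ge c\sqrt Js(\ell)-J\rho(\ell\one)$. Superadditivity and (K2) give $\E[S_+]\le CJ^\chi s(\ell)$. Taking $J$ to be a large constant and using~\eqref{cyc}, we obtain $\rho(z)\ge c_1s(|z|)$ for large $|z|$.

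We claim that $\E[L(0,z)\vee(-As(h))]\le-\frac12c_1s(h)$ for $|z|\in[h,2h]$. If $\|z^\perp\|\ge A'r(h)$ for a large constant $A'$, this follows from (K2), \eqref{curv} and $L(0,z)\le L(0,z+Ch\one)-L(z,z+Ch\one)$. For the other $z$, (K2) shows that the truncation changes the mean by at most $\frac12c_1s(h)$ once $A$ is large.

Now apply~\eqref{ext}, moving a point of $X$ down and a point of $Y$ up by $\kappa h\one$. If the diameters are at most $r(\kappa h)$, we may take $u=Cs(\kappa h)$. Choosing $\kappa$ and then $\eta$ small proves the first inequality, and the second follows.
\end{proof}

On the boundary levels of the $h$-slabs, we now use {\bf cells} given by a cubic grid of diameter $\eta r(h)$.

\begin{lemma}\label{l:close}
Let $Ne^{-2U}\le m\le Ne^U$ and $t\le\tau(m)$. It is very likely that, for all scales $\ell\in[\tau(m)^{-1/2},m]$ and all admissible pairs with $|y-x|\le\ell$,
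$$
|L_t(x,y)-L_0(x,y)|\lesssim_\ell(\ell/m)^cs(\ell).
$$
\end{lemma}

\begin{proof}
Let $k=\ell(\ell/m)^{(1-2\chi)/4}$, so that $k\ge\sqrt\ell$ and $\Lambda_k\le2\Lambda_\ell$. For pairs in $G_k$, the claim follows from Lemma~\ref{l:res} with $p=\Lambda_\ell^2$ and a union bound. Suppose that both configurations are typical. If $|y-x|\le10k$, then both passage times are $\lesssim_\ell s(k)$ in absolute value. Otherwise, moving $x$ and $y$ to the nearest points of $G_k$ changes them by $\lesssim_\ell s(k)$. This is seen by rerouting the regular geodesics in their first and last $2k$ levels.
\end{proof}

\subsection{Local stability, and proof of Theorem~\ref{thm2}, part~(i)}

For a slab $I$, let $\gamma_I$ be the crossing of $I$ by $\pi$. Let $\gamma_I'$ be the geodesic at time $t$ with the same endpoints, and put $\Delta_I=|\gamma_I\setminus\gamma_I'|$.

\begin{proposition}[Local stability]\label{p:loc}
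For every $A_1>0$, the following holds for all sufficiently large $A_2$. Let $h\ge Ne^{-2U}$ be a scale, $m=hU^{A_2}$ and $t\le\tau(m)$. Then
$$
\sum_{h\text{-slabs }I}\E[\Delta_I]\le NU^{-A_1}.
$$
If $m\le N$, then it is also very likely that $\sum_{I\subseteq J}\Delta_I\le mU^{-A_1}$ for every $m$-slab $J$.
\end{proposition}

\begin{proof}
We bound the total length of the excursions of the paths $\gamma_I'$. It is very likely that every geodesic of length $h$ in $[0,n]^d$, at either time, contains at most $\tau(m)h(\log n)^2$ resampled vertices. As in Section~\ref{s:stab}, the excursions of length at most $2\tau(m)^{-1/2}$ then cover a fraction at most $n^{-c}$ of each slab.

Fix a scale $\ell\in[\tau(m)^{-1/2},h]$, write $\Lambda=\Lambda_\ell$, and consider the excursions with length in $(\ell/2,\ell]$. By taking $A_2$ large, we can make $m/\ell$ exceed any given power of $\Lambda$. Condition on $\pi$ and its weights, and assume that $\pi$ is regular.

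\smallskip
\emph{Step 1: Every excursion produces a long near-tie at time zero.} Let $h_1=\ell\Lambda^{-C_1}$. For each $h_1$-slab, consider the best crossing at time $t$ that avoids $\pi$ and has both endpoints within distance $\eta r(h_1)/2$ of $\pi$. Truncate its weight from below at $-As(h_1)$, and from above at the bound $\Lambda^Cs(h_1)$ of Lemma~\ref{l:reg}(a). We apply~\eqref{dom}, Lemma~\ref{l:cell} and Hoeffding's inequality. For large $C_1$, they show that a sum of $j\ge\ell/(4h_1)$ consecutive such variables exceeds $-2\eta js(h_1)$ with probability at most $e^{-\Lambda^2}$.

On the other hand, an excursion of $\gamma_I'$ has weight at least $-\Lambda^Cs(\ell)$, which is much larger than $-\eta(\ell/h_1)s(h_1)$ if $C_1$ is large. So it is very likely that each excursion has a vertex $z$ at distance at least $\eta r(h_1)/2$ from $\pi(|z|)$.

By Lemma~\ref{l:close}, the best path at time zero through $z$, between the same endpoints, then contains an excursion through $z$ with gap less than
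$$
y=\Lambda^C(\ell/m)^cs(\ell).
$$
Put $p=\ell\Lambda^{-C_2}$ with $C_2$ large, and take $A_2$ so large that $y\le s(p)$. The new excursion has length at least $p$. Indeed, if it were shorter, then Lemma~\ref{l:reg}(a) would bound its weight by $-cr(h_1)^2/p+\Lambda^Cs(p)$, whereas the corresponding segment of $\pi$ has weight at least $-\Lambda^Cs(p)$.

\smallskip
\emph{Step 2: Long near-ties are rare.} A \emph{window} is a union of two consecutive $\ell$-slabs, or all of $(0,N]$ if $\ell=N$. Call a window $W$ \emph{fragile} if at time zero it contains an excursion of length at least $p$ and gap less than $y$. Let $-f$ be the smallest gap of an excursion in $W$ of length at least $p$. We claim that, for unconditioned i.i.d.\ weights off $\pi$,
\begin{equation}\label{lt}
\P(f\le-s(p))\ge e^{-\Lambda^C}.
\end{equation}

Let $h_2=p\Lambda^{-C_3}$. In an i.i.d.\ configuration, require the bound of Lemma~\ref{l:reg}(a). Require also that $L(X,Y)\le-3\eta s(h_2)$ for all pairs of cells that bound an $h_2$-slab of $W$ and lie within distance $\Lambda^{C_3}r(\ell)$ of $\pi$. These are at most $\Lambda^C$ decreasing events. By Lemma~\ref{l:cell} and Harris' inequality, they all occur with probability at least $e^{-\Lambda^C}$.

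When they do, an excursion of length $q\ge p$ that stays within the given distance has weight at most $-\eta(q/h_2)s(h_2)$. One that does not has weight at most $-c\Lambda^{2C_3}s(\ell)$. Restoring the given weight of its last vertex adds at most a power of $\log n$, which is less than $s(p)$. For large $C_3$ the result is below $-\Lambda^Cs(q)-s(p)$, where $C$ is the exponent in the regularity of $\pi$. This proves~\eqref{lt}.

By Lemma~\ref{l:tie}, the window is fragile with probability at most $\Lambda^Cy/s(p)$, even if we also condition on all weights outside it. For large $A_2$ this is at most $\Lambda^{-A_1-3}$. By Step 1, the expected total length of our excursions is therefore at most $CN\Lambda_\ell^{-A_1-3}$, apart from an event of negligible probability. Summing over $\ell$ gives the first assertion.

Given $\pi$ and its weights, the fragility of a window depends only on the weights inside it. So the indicators of fragility of disjoint windows are dominated by independent Bernoulli variables with mean $\Lambda^{-A_1-3}$. Since $m/\ell\ge\Lambda^{A_1+6}$, Chernoff's bound shows that the fraction of fragile windows in a given $m$-slab exceeds $C\Lambda^{-A_1-3}$ with probability at most $e^{-\Lambda^2}$. This gives the second assertion.
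\end{proof}

Take $h=N$ and $A_1=1$. For each fixed large $U$, the proposition gives $\E[|\pi_0\setminus\pi_t|]\le N/U$ whenever $n$ is large and $t\le\tau(NU^{A_2})$. Since $t_*\asymp\tau(N)$, this proves part~(i) of Theorem~\ref{thm2}.

\section{From stability to noise sensitivity}\label{s:ns}

Let $F$ be a function of finitely many weights, with Hoeffding decomposition $F=\sum_SF_S$. Put
$$
\|F\|_{(t)}^2=\E\big[F(\omega(0))F(\omega(t))\big]=\sum_S(1-t)^{|S|}\E[F_S^2].
$$
This seminorm is at most $\|F\|_2$, decreases with $t$, and is invariant under permutations of the vertices. It is also monotone, in that $|F|\le G$ implies $\|F\|_{(t)}\le\|G\|_{(t)}$. For a set $b$ of vertices, let $E_b$ integrate out the weights in $b$, and let $D_b=1-E_b$. Then $D_b$ retains the terms with $S\cap b\ne\emptyset$. Hence both operators are contractions, and $\|D_bF\|_{(t)}^2$ is subadditive in $b$. We write $1_b$ for the indicator that $\pi$ meets $b$.

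Divide each $m$-slab according to a cubic grid of side $r(m)$ for $x^\perp$. The parts that meet $\T$ are the {\bf $m$-blocks}. For $m\ge Ne^{-U}$ there are $e^{O(U)}$ of them.

\subsection{Counting the meetings of two geodesics}

We shall deduce from~\eqref{ADS} that $\pi_0$ and $\pi_t$ rarely even come close to each other. The reason is that only a few routes through a block are used.

\begin{lemma}[Few routes]\label{l:routes}
There is $A_0$ such that, for each scale $h\ge Ne^{-2U}$, the following is very likely. For every pair of cells in $\T$ bounding an $h$-slab, there is a family of at most $U^2$ crossings such that each geodesic between the cells with weight at least $-\eta s(h)$ shares at least $hU^{-A_0}$ vertices with a member of the family.
\end{lemma}

\begin{proof}
Fix the cells $X$ and $Y$. Let $\mathcal B$ be the increasing event that some straight crossing from $X$ to $Y$ has weight at least $-2\eta s(h)$ after the deletion of at most $U^2$ segments, each of length at most $hU^{-A_0}$. In a typical configuration, we can fill these holes with geodesics at a total cost of at most $U^Cs(hU^{-A_0})$. For large $A_0$ this is less than $\eta s(h)$. So Lemma~\ref{l:cell} gives $\P(\mathcal B)\le1-\eta/(2A)$.

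Among the geodesics in the statement, take a maximal family in which any two share fewer than $hU^{-A_0}$ vertices. In a typical configuration they are regular, by Lemma~\ref{l:reg}(a) and (c). By uniqueness of geodesics, the intersection of any two of them is a segment. If the family has $U^2$ members, then deleting their intersections shows that $\mathcal B$ occurs $U^2$ times disjointly. By the BK inequality~\cite{BK}, this has probability at most $e^{-cU^2}$.
\end{proof}

\begin{proposition}[Few meetings]\label{p:meet}
For every scale $m\ge Ne^{-U}$ and every $t\ge\tau(m)$,
$$
s(m)^2\sum_{m\text{-blocks }b}\|1_b\|_{(t)}^2\le U^C\,\Var(T).
$$
\end{proposition}

\begin{proof}
We may assume that $t=\tau(m)$. Define $t'\le t$ by $(1-t')^2=1-t$, so that $\|F\|_{(t)}$ is the $L^2$-norm of $\E[F(\omega(0))\mid\omega(t')]$. Let $h=mU^{-A_2}$.

It is very likely that $\pi$ has weight at least $-U^Cs(m)$ in each $m$-slab, and at most $U^Cs(h)$ in each $h$-slab. If $A_2$ is large, it then has weight at least $-\eta s(h)/2$ in a fraction $U^{-C_1}$ of the $h$-slabs of each $m$-slab, where $C_1$ does not depend on $A_2$. Apply Proposition~\ref{p:loc} at time $t'$ with $A_1=A_0+C_1+1$. One of these $h$-slabs $I$ then has $\Delta_I\le\frac12hU^{-A_0}$. By Lemma~\ref{l:close}, the geodesic $\gamma_I'$ has weight at least $-\eta s(h)$ at time $t'$.

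Let $H_b$ be the union of the families that Lemma~\ref{l:routes} provides for $\omega(t')$, over all $h$-slabs in the slab of $b$ and all cells within distance $U^Cr(m)$ of $b$. We take $H_b$ to be empty if the conclusion of that lemma fails. The set $H_b$ is determined by $\omega(t')$ and has at most $U^Cm$ vertices. Each vertex lies in at most $U^C$ of these sets. We have shown that, very likely,
$$
1_b\le\frac{U^C}m\sum_{v\in H_b}1_{\{v\}}\qquad\text{for all $b$.}
$$
Take conditional expectations given $\omega(t')$, apply the Cauchy-Schwarz inequality and sum over $b$. Up to a negligible error, this gives
$$
\sum_b\|1_b\|_{(t)}^2\le\frac{U^C}m\sum_v\|1_{\{v\}}\|_{(t)}^2=\frac{U^C}m\,\E\big[|\pi_0\cap\pi_t|\big].
$$
The claim now follows from~\eqref{ADS}, since $mt=s(m)^2$.
\end{proof}

\subsection{Bounding the influence of a block}

Below we omit error terms whose $L^2$-norm is negligible, in units of $s(N)$ in the case of weights. Atypical configurations contribute only such errors, since $\|\cL\|_4\le Cs(N)$. Sums of $e^{O(U)}$ such errors are again negligible.

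Let $m\ge Ne^{-U}$. If two typical configurations agree outside an $m$-slab, then their values of $\cL$ differ by at most $U^Cs(m)$. Indeed, we can take the geodesic of either one and optimize its crossing of the slab in the other. If they agree outside a block $b$, and neither geodesic meets $b$, then the values are equal. Hence
\begin{equation}\label{infl}
|D_b\cL|\le U^Cs(m)\,(1_b+E_b1_b).
\end{equation}
The part of a slab that lies outside all blocks is very likely not visited by $\pi$. Its influence is therefore an error term.

For the rest of the paper, put $j=\lfloor\sqrt U\rfloor$ and $K=2^j$. Note that $K$ exceeds any fixed power of $U$.

\begin{lemma}\label{l:hit}
Let $b$ be a block, or a transversal translate of a block, in an $m$-slab $I$. Let $J\supseteq I$ be a $Km$-slab. Then
$$
E_{J\setminus I}1_b\le U^CE_J1_{b^+},
$$
where $b^+$ consists of the vertices of $J$ within $U^Cm$ levels and transversal distance $U^Cr(m)$ of $b$.
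\end{lemma}

\begin{proof}
Let $\mathcal M$ be the event that some regular path from $0$ to $n\one$ passes within transversal distance $U^Cr(m)$ of $b$ and has weight greater than $\cL-y$, where $y=U^Cs(m)$. If $\pi$ meets $b$, then the argument above shows that $\mathcal M$ occurs after $I$ is resampled, provided that both configurations are typical. Hence $1_b\le E_I1_{\mathcal M}$, where $1_{\mathcal M}$ is the indicator of $\mathcal M$. It remains to bound $E_J1_{\mathcal M}$.

Choose $h=mU^C$ so that $y\le c_0\eta s(h)/U^2$. Then choose $h'=hU^C$ so that a regular path has weight at least $-\eta(h'/h)s(h)$ in the $h'$-slab containing $I$. The path in $\mathcal M$ has weight at least $-\eta s(h)$ in one of the $h$-slabs of that slab. There are at most $U^C$ choices for this $h$-slab and for the two cells that the path joins.

Fix one choice. Let $R\subseteq b^+$ be the set of vertices of the $h$-slab that lie on straight crossings between the two cells, and condition on the weights outside $R$. We may assume that some path from $0$ to $n\one$ avoids $R$, since otherwise $1_R=1$. Let $x$ be the largest weight of such a path. With bonus and value defined as in Lemma~\ref{l:cont}, let $f$ be the largest value of a straight crossing between the cells with bonus at most $x+\eta s(h)$.

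If $\mathcal M$ occurs through this choice and $\pi$ avoids $R$, then $\cL=x$ and $f>x-y$. By Lemma~\ref{l:cell}, $\P(f\le x-2\eta s(h))\ge\eta/A$. Lemma~\ref{l:miss} thus gives $\P(f>x-y)\le2\P(f>x)+e^{-U^2}$. Finally, $f>x$ forces $\pi$ to meet $R$. So this choice has conditional probability at most $3E_R1_R+e^{-U^2}$. We apply $E_J$ and sum over the choices.
\end{proof}

Fix $t$, and give each non-empty set $S$ the mass $\nu(S)=(1-t)^{|S|}\E[\cL_S^2]$. The total mass is the covariance of $\cL$ at times $0$ and $t$. Say that $S$ has an {\bf isolated cluster} at scale $m$ if, for some $Km$-slab $J$, the set $S\cap J$ is non-empty and lies in a single $m$-slab.

\begin{proposition}[Isolated clusters]\label{p:iso}
Let $Ne^{-U}\le m\le N/K$ and $t\ge\tau(m)$. The sets with an isolated cluster at scale $m$ have total mass at most $U^CK^{-c}\,\Var(T)$.
\end{proposition}

\begin{proof}
Put $M=Km$. For an $M$-slab $J$, define
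$$
W_J(F)=\sum_{m\text{-slabs }I\subseteq J}\|D_IE_{J\setminus I}F\|_{(t)}^2 .
$$
This is the square of a seminorm, and is at most $\|D_JF\|_{(t)}^2$. The mass in question is at most $\sum_JW_J(\cL)$.

Let $M'=MK^{-\beta}$, for a small $\beta>0$ to be chosen. For $y\in\Z^d$ on level zero with $\|y\|\le r(M')$, let $\sigma_y$ translate the weights in $J$ by $y$. Let $\bar\cL_J$ be the average of $\cL\circ\sigma_y$ over these $y$. We treat $\cL-\bar\cL_J$ and $\bar\cL_J$ separately.

If $\omega$ and $\sigma_y\omega$ are typical, then $|\cL-\cL\circ\sigma_y|\le U^Cs(M')$. To see this, translate either geodesic inside $J$ and reconnect it within the first and last $M'$ levels of $J$. Resampling an $M$-block $B\subseteq J$ can change $\cL-\cL\circ\sigma_y$ only if $1_B$ or $1_{B+y}\circ\sigma_y$ equals one, before or after the resampling. Therefore
$$
\|D_B(\cL-\cL\circ\sigma_y)\|_{(t)}\le U^Cs(M')\big(\|1_B\|_{(t)}+\|1_{B+y}\|_{(t)}\big).
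$$
The set $B+y$ meets a bounded number of blocks. We square, sum over $B$, average over $y$ and sum over $J$. Proposition~\ref{p:meet} at scale $M$ then gives
\begin{equation}\label{W1}
\sum_JW_J(\cL-\bar\cL_J)\le U^CK^{-2\chi\beta}\,\Var(T).
\end{equation}

Next, let $b$ be an $m$-block in $I\subseteq J$. By~\eqref{infl} and Lemma~\ref{l:hit}, applied to $b+y$,
$$
|D_bE_{J\setminus I}(\cL\circ\sigma_y)|\le U^Cs(m)\,E_J1_{b^++y}.
$$
Here we used that $\sigma_y$ commutes with $E_{J\setminus I}$ and does not affect the right-hand side. A regular path meets $b^++y$ for at most $U^Cr(m)^{d-1}$ values of $y$. It can do so only if it meets one of a bounded number of $M$-blocks near $b$, which we indicate by $B\sim b$. Put $\zeta=(d-1)(1+\chi)/2$. Averaging over $y$, we obtain
$$
\|D_bE_{J\setminus I}\bar\cL_J\|_{(t)}\le U^Cs(m)K^{-(1-\beta)\zeta}\sum_{B\sim b}\|1_B\|_{(t)}.
$$
Each $B$ is near at most $CK^{1+\zeta}$ blocks $b$. So Proposition~\ref{p:meet} gives
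\begin{equation}\label{W2}
\sum_JW_J(\bar\cL_J)\le U^CK^{1-2\chi-\zeta+2\beta\zeta}\,\Var(T).
\end{equation}
The inequality $2\chi+\zeta>1$ holds automatically for $d\ge3$, and is equivalent to $\chi>\frac15$ for $d=2$. For small $\beta$, the exponents of $K$ in~\eqref{W1} and~\eqref{W2} are thus both negative.
\end{proof}

\subsection{Proof of Theorem~\ref{thm2}, part~(ii)}

We may assume that $\alpha$ is large. Since $\alpha t_*\le1$, it follows that $n$ is large and $\alpha\le n$. Take $U=\frac14\log\alpha$ and $m_0=NK^{-j}\ge Ne^{-U}$. Then $t\ge\alpha t_*\ge\tau(m_0)$, and so $t\ge\tau(m)$ for all $m\ge m_0$.

Let $\mathcal N(S)$ be the number of $m_0$-slabs that meet $S$. By~\eqref{infl} and Proposition~\ref{p:meet},
$$
\sum_S\nu(S)\,\mathcal N(S)\le\sum_{m_0\text{-blocks }b}\|D_b\cL\|_{(t)}^2\le U^C\,\Var(T).
$$
Hence the sets with $\mathcal N(S)\ge2^j$ have mass at most $U^C2^{-j}\Var(T)$.

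Suppose that a non-empty set $S$ has no isolated cluster at any of the scales $m_0,Km_0,\dots,K^{j-1}m_0$. Then the number of slabs that it meets at least doubles in each of the $j$ steps from scale $N$ down to $m_0$, so that $\mathcal N(S)\ge2^j$. All remaining sets are covered by Proposition~\ref{p:iso}. Finally, $T$ differs from $\cL$ by a constant and the independent weight at the origin. We conclude that
$$
\Corr(T_0,T_t)\le U^C\big(2^{-j}+j2^{-cj}\big)+Cn^{-2\chi}\le Ce^{-c\sqrt{\log\alpha}},
$$
which finishes the proof of Theorem~\ref{thm2}. \qed

\end{document}
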